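\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\newtheorem{prop}{}[section]
{\theorembodyfont{\upshape} \newtheorem{rema}[prop]{}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\To}{\mathbf{T}}
\newcommand{\HM}[1]{\mathbb{H}^{#1}_{\scriptscriptstyle \Sigma 0}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\LP}{\mathfrak{L}}
\newcommand{\str}{\mathfrak{s}}
\newcommand{\fiap}{\varphi_{ap}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\ep}{\epsilon}
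\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\parn}{\par\noindent}
\newcommand{\salto}{\par\vskip 0.2cm\noindent}
\newcommand{\fine}{\hfill$\square$\par\vskip 0.2cm\noindent}

\begin{document}
\begin{titlepage}
\begin{center}
{\huge On approximate solutions of the Navier-Stokes equations: an optimal a posteriori criterion in the energy norm.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}
\begin{abstract}
Morosi and Pizzocchero proved that an approximate solution of the incompressible Navier-Stokes equations on a torus certifies the existence of an exact one, provided that a control inequality in a Sobolev space of high order can be solved. In the first half of this paper we replace that inequality with one of finite memory, in which the errors enter only through their energy norm. In dimension three, with unit viscosity, one consequence is the following. Let $\sigma \geqs 1$ bound the Lipschitz constants of the approximate solution and of the datum, let $\sigma^{3/2}$ bound the forcing, and let $L$ be the time integral of the largest compression rate of the approximate solution. If the $L^2$ error is at most $\sigma^{-1/4} e^{-L}/27$, the exact solution is regular. Every convergent approximation scheme passes the general test, after a smoothing. In the second half we prove that the criterion is optimal: for each $\eta > 0$, all large $\sigma$ and all $L$, an error at most $C_\eta \sigma^{-1/4} e^{-(1-\eta)L}$ can produce a blow-up, while this is false for $\eta = 0$. The second half uses the recent construction of a blow-up with smooth forcing.
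\end{abstract}
\vspace{0.2cm}\noindent
\textbf{Keywords:} Navier-Stokes equations, a posteriori estimates, control inequalities, blow-up.
\parn
\textbf{AMS Subject classifications:} 35A35, 35Q30, 76D03, 65M15.
\end{titlepage}
\tableofcontents

\section{Introduction.}
In \cite{MP}, Morosi and Pizzocchero showed how an approximate solution of a semilinear evolution equation can be used to prove existence of the exact solution on a given interval, and to bound the distance between the two. Their main application is to the incompressible Navier-Stokes (NS) equations on the torus $\To^d$, $d \geqs 2$:
\begin{equation}
\dot\varphi = \Delta \varphi - \LP(\varphi \cdot \partial \varphi) + \xi~, \qquad \varphi(0) = f_0~. \label{ns}
\end{equation}
Here $\LP$ is the Leray projection, $\xi$ is the forcing, and all fields are divergence free with zero mean. Their main theorem (Proposition 3.7 of \cite{MP}, which for \eqref{ns} becomes Proposition 8.1) associates to an approximate solution $\fiap$ the control inequality
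\begin{equation}
\EE_n(t) + K_n \int_0^t ds\, u_-(t-s) \big( 2 \|\fiap(s)\|_n \RR_n(s) + \RR_n^2(s) \big) \leqs \RR_n(t)~. \label{old}
\end{equation}
In it $\|~\|_n$ is the Sobolev norm of order $n > d/2$, $\EE_n$ bounds the error of $\fiap$ in this norm, and $u_-(t) = O(t^{-1/2})$. If \eqref{old} has a solution on $[0,T)$, then $\varphi$ exists there and $\|\varphi - \fiap\|_n \leqs \RR_n$. In \eqref{old} the error is amplified by a factor of the type $\exp(\mbox{const.} \int \|\fiap\|_n^2\, dt)$.

Other criteria of this kind measure the error in $H^n$ with $n > d/2+1$ \cite{CCRT,MP12} or, for $d=3$, in $H^1$ \cite{DR} and in $H^\alpha$ down to $\alpha = 1/2$ \cite{MRS,BZ}. When $\fiap$ is the heat flow, a space of Koch-Tataru type can be used \cite{CG}. The most recent general criterion known to us is due to Brunk, Giesselmann and Tscherpel \cite{BGT}; it measures the datum error in $L^2 \cap L^3$ and the residual in $L^2_t W^{-1,2} \cap L^3_t W^{-1,3}$. In all these works the error must be exponentially small in a critical or subcritical norm, with an exponent that is not claimed to be sharp. The authors of \cite{BGT} expect their criterion to be far from optimal, and leave open whether their approximations eventually satisfy it when the solution is regular.

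The present analysis differs from these works in three respects.
\parn
(i) The errors of $\fiap$ are measured only in the energy norm.
\parn
(ii) In dimension three, the exponent and the threshold in our criterion are both optimal.
\parn
(iii) When the solution is regular, the criterion is eventually met by every convergent scheme after a smoothing, whatever the rate of convergence.
\salto
\textbf{First half: the criterion.} Sections \ref{setting}--\ref{proof} introduce and prove a control inequality for the part of $\varphi$ at scales below a chosen length $\ell$ (Proposition \ref{main}). Its memory is limited to a time $\ell^2$. The earlier history enters only through the $L^2$ distance between $\varphi$ and $\fiap$, which obeys a linear estimate. All constants are explicit, and the data can be taken in $H^n$ for any $n > d/2 - 1$.

Section \ref{appl} contains the applications. To state the simplest one, let $d = 3$, let $e(\fiap)$ be the residual of $\fiap$ in \eqref{ns}, and let $\str(v)$ be the supremum over $\To^3$ of minus the lowest eigenvalue of the symmetric gradient of $v$. Suppose that, for some $\sigma \geqs 1$ and all $t \in [0,T)$,
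\begin{equation}
\|\partial \fiap(t)\|_\infty \leqs \sigma~, \qquad \|\partial f_0\|_\infty \leqs \sigma~, \qquad \|\xi(t)\|_\infty \leqs \sigma^{3/2}~. \label{sig}
\end{equation}
Then $\varphi$ is regular on $[0,T)$ as soon as
\begin{equation}
\Big( \|\fiap(0) - f_0\|_{L^2} + \int_0^T dt\, \|e(\fiap)\|_{L^2} \Big) \exp \Big( \int_0^T dt\, \str(\fiap) \Big) \leqs \frac{\sigma^{-1/4}}{27}~. \label{crit}
\end{equation}
Up to a constant, the right hand side is the $L^2$ norm of one eddy at the Kolmogorov scale $\sigma^{-1/2}$. In the same section we prove (iii), and obtain a finite memory version of \eqref{old} that bounds the distance in $H^n$.
\salto
\textbf{Second half: optimality.} Let $\ep_*(\sigma,L)$ be the infimum of the errors (the first factor in \eqref{crit}) that are compatible with a blow-up before time $T$, under the constraints \eqref{sig} and $\int_0^T \str(\fiap)\, dt \leqs L$. In Sections \ref{opt}--\ref{sectrig} we prove that, for each $\eta \in (0,1)$, all $\sigma \geqs \sigma_\eta$ and all $L \geqs 0$,
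\begin{equation}
\frac{1}{27}\, \sigma^{-1/4} e^{-(1 - 1/\sigma) L} \leqs \ep_*(\sigma,L) \leqs C_\eta\, \sigma^{-1/4} e^{-(1-\eta) L}~. \label{two}
\end{equation}
So neither the power $1/4$ nor the coefficient $1$ of the exponent in \eqref{crit} can be improved. For large $L$ the upper bound comes from two exact solutions with the same smooth forcing and exponentially close data, one regular and the other blowing up. It relies on the forced blow-up of OpenAI \cite{OAI}, reproved by Lei and Ren \cite{LR}. Nothing else in the paper depends on that result.

We do not treat data of critical regularity, and we prove optimality only for $d = 3$ and with a nonzero forcing.
\salto
\textbf{Earlier ideas used in the proofs.} The energy estimate in terms of the strain is classical \cite{Ser}. Error bounds in weak norms were combined with smoothing in \cite{HR,Li,Pham}, to infer regularity from particular discretizations or regularizations. It is also known that regularity is decided by a limited range of scales \cite{CS,BG,BB}. Our estimate of the small scales uses the cancellation of \cite{CET} in a frame moving with the filtered flow, as in \cite{Vas}. The example uses short wave instabilities \cite{CC,FV,LH}, the averaging over translations employed by Rowan for the dynamo problem \cite{Row}, and Golovkin's trick, for which see \cite{DM}. The blow-up of \cite{OAI} was inserted into a given flow in \cite{CCN}, by changing the forcing; here the two flows have the same forcing.

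\section{Introducing the setting.}
\label{setting}
\textbf{Notations.} (i) We put $\To^d := (\R/2\pi\Z)^d$, and identify fields on $\To^d$ with periodic fields on $\R^d$. As in \cite{MP}, $\HM{n}$ is the Sobolev space of real, divergence free, zero mean vector fields, with norm $\|v\|_n^2 = \sum_k (1+|k|^2)^n |v_k|^2$. Thus $\|~\|_0$ is the $L^2$ norm; $\la~|~\ra$ is the $L^2$ pairing. $\LP$ is the orthogonal projection onto divergence free fields of zero mean.
\parn
(ii) $\|v\|_\infty$ is the supremum of the Euclidean norm of $v$, and $\|\partial v\|_\infty$ is its Lipschitz constant. The \textsl{compression rate} of a Lipschitz, divergence free field is
\begin{equation}
\str(v) := \esssup_{x} \max_{|\omega| = 1} \big( - \omega \cdot (\omega \cdot \partial) v(x) \big)~.
\end{equation}
It is subadditive, and $0 \leqs \str(v) \leqs \|\partial v\|_\infty$.
\parn
(iii) $G_\theta(y) := (4\pi\theta)^{-d/2} e^{-|y|^2/4\theta}$ is the heat kernel on $\R^d$, so that $e^{\theta\Delta} v = G_\theta * v$.
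\parn
(iv) For a time dependent field we put $\NN(v) := \dot v - \Delta v + \LP \dive (v \otimes v)$.
\salto
\textbf{Two standard inequalities.} For a periodic matrix field $F$ and $m \in \N$,
\begin{equation}
\|e^{t\Delta} \LP \dive F\|_{C^m} \leqs C t^{-1/2} \|F\|_{C^m}~, \qquad \|\LP \dive F\|_{C^m} \leqs C \|F\|_{C^{m+2}}~, \label{oseen}
\end{equation}
with $C$ independent of the period. The first bound holds because $e^{t\Delta} \LP \dive$ is a convolution on $\R^d$ with a kernel of $L^1$ norm $C t^{-1/2}$ \cite{Lem}. The second follows on writing $1 = e^{\Delta} - \int_0^1 d\theta\, e^{\theta\Delta} \Delta$.

From now on $q \in (2,+\infty)$ is fixed, and $q' < 2$ is its conjugate exponent. Young's inequality for convolutions in time gives
\begin{equation}
\|u * (g_1 g_2)\|_{L^q} \leqs \|u\|_{L^{q'}} \|g_1\|_{L^q} \|g_2\|_{L^q}~. \label{young}
\end{equation}
We use it for kernels $0 \leqs u(r) \leqs C r^{-1/2}$ on $(0,\tau)$, for which $\|u\|_{L^{q'}} = O(\tau^{1/2 - 1/q})$.
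\begin{prop}
\label{gron}
\textbf{Lemma.} Let $z, A \in L^q_{loc}([0,T))$ be nonnegative. If $z(t) \leqs \int_0^t ds\, (t-s)^{-1/2} A(s) z(s)$ for almost all $t$, then $z = 0$ almost everywhere.
\end{prop}
\textbf{Proof.} Suppose $z = 0$ on $[0,t_0]$, with $0 \leqs t_0 < T$. On $I = (t_0, t_0 + \tau)$, Eq. \eqref{young} gives $\|z\|_{L^q(I)} \leqs C \tau^{1/2-1/q} \|A\|_{L^q(I)} \|z\|_{L^q(I)}$. So $z = 0$ on $I$ for small $\tau$, and the supremum of such $t_0$ is $T$. \fine
\textbf{The Cauchy problem.}
\begin{prop}
\label{defcp}
\textbf{Definition.} (i) A pair $f_0 \in \HM{0}$, $\xi \in L^2_{loc}([0,+\infty), \HM{-1})$ is \textsl{admissible} if the function
\begin{equation}
\Ss(t) := \|e^{t\Delta} f_0\|_\infty + \int_0^t ds\, \|e^{(t-s)\Delta} \xi(s)\|_\infty
\end{equation}
is in $L^q_{loc}([0,+\infty))$.
\parn
(ii) For $T \in (0,+\infty]$, $\YY(T)$ is the set of $v \in C([0,T), \HM{0}) \cap L^2_{loc}([0,T), \HM{1})$ such that $\dot v \in L^2_{loc}([0,T), \HM{-1})$ and $\|v(\cdot)\|_\infty \in L^q_{loc}([0,T))$.
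\parn
(iii) A \textsl{(regular) solution} of \eqref{ns} on $[0,T)$ is a $\varphi \in \YY(T)$ with $\NN(\varphi) = \xi$ and $\varphi(0) = f_0$.
\end{prop}
\begin{prop}
\label{local}
\textbf{Proposition.} (i) For an admissible pair, \eqref{ns} has a unique maximal solution $\varphi$, of domain $[0,T_*)$. If $T_* < +\infty$, then $\int_0^{T_*} dt\, \|\varphi(t)\|_\infty^q = +\infty$.
\parn
(ii) If $n > d/2 - 1$, $f_0 \in \HM{n}$ and $\xi \in L^2_{loc}([0,+\infty), \HM{n-1})$, the pair is admissible for some $q > 2$.
\parn
(iii) If $n > d/2$, $f_0 \in \HM{n}$ and $\xi$ is locally Lipschitz with values in $\HM{n-1}$, then $\varphi \in C([0,T_*), \HM{n})$. Thus $\varphi$ is the maximal solution in the sense of \cite{MP}.
\end{prop}
\textbf{Proof.} These facts are standard; see Appendix \ref{apploc}. \fine
In the sequel the pair $(f_0,\xi)$ is always admissible, and $\varphi$, $T_*$ are as above.

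\section{Approximate solutions: the main result.}
\label{result}
\textbf{Errors and growth.}
\begin{prop}
\textbf{Definition.} (i) An \textsl{approximate solution} is any $\fiap \in \YY(T)$. Its \textsl{differential error} is $e(\fiap) := \NN(\fiap) - \xi$.
\parn
(ii) \textsl{Error estimators} for $\fiap$ are a number $\delta \geqs \|\fiap(0) - f_0\|_0$ and nonnegative functions $\ep_0 \in L^1_{loc}([0,T))$, $\ep_1 \in L^2_{loc}([0,T))$ such that, for almost all $t$ and all $v \in \HM{1}$,
\begin{equation}
|\la e(\fiap)(t) | v \ra| \leqs \ep_0(t) \|v\|_0 + \ep_1(t) \|\partial v\|_0~. \label{err}
\end{equation}
(iii) A \textsl{growth estimator} is a pair $\beta \in [0,1]$, $\mu \in L^1_{loc}([0,T))$ such that, for the same $t$ and $v$,
\begin{equation}
\la v \cdot \partial v | \fiap(t) \ra \leqs (1-\beta) \|\partial v\|_0^2 + \mu(t) \|v\|_0^2~. \label{grow}
\end{equation}
We allow $\beta = 0$ only if $\ep_1 = 0$, and then put $\ep_1^2/\beta := 0$.
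\parn
(iv) With $\MM(t) := \int_0^t ds\, \mu(s)$, the \textsl{energy radius} is
\begin{equation}
\RR(t) := e^{\MM(t)} \left[ \Big( \delta^2 + \int_0^t ds\, e^{-2\MM(s)} \frac{\ep_1^2(s)}{2\beta} \Big)^{1/2} + \int_0^t ds\, e^{-\MM(s)} \ep_0(s) \right]~. \label{defr}
\end{equation}
\end{prop}
\begin{rema}
\label{examples}
\textbf{Remark.} One can always take $(\beta,\mu) = (1/2, \|\fiap\|_\infty^2/2)$. If $\fiap$ is Lipschitz in space with $\str(\fiap)$ locally integrable, the left hand side of \eqref{grow} equals $-\la v \cdot \partial \fiap | v \ra$. Then one can take $(\beta,\mu) = (1, \str(\fiap))$ or, since $\|\partial v\|_0 \geqs \|v\|_0$, $(\beta,\mu) = (0, \str(\fiap) - 1)$.
\end{rema}
\textbf{Large and small scales.} We choose a length $\ell$ with $0 < \ell^2 \leqs \pi^2/d$, and split any field as
\begin{equation}
v = v^\flat + v^\sharp~, \qquad v^\flat := e^{\ell^2 \Delta} v~.
\end{equation}
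We use the constants
\begin{equation}
a_d := \sqrt{2d}~, \quad b_d := 2\sqrt{d+3}~, \quad \gamma_d := \frac{(8\pi)^{-d/4}}{2}~, \quad \kappa_d := \sqrt{d(d-1)^2 + \frac{d^2}{2}}~,
\end{equation}
and the kernel
\begin{equation}
u_\ell(r) := \frac{\kappa_d}{\sqrt 2} \Big( \frac{1}{\sqrt r} - \frac{1}{\sqrt{r + \ell^2}} \Big) ~~\mbox{for $0 < r < \ell^2$}~, \qquad u_\ell(r) := 0 ~~\mbox{otherwise}~.
\end{equation}
Its integral is $\Gamma_d\, \ell$, where $\Gamma_d := (2\sqrt 2 - 2) \kappa_d$. Finally, we put
\begin{align}
\FF(t) &:= \mathbf{1}_{t \leqs \ell^2}\, \|e^{t\Delta} f_0^\sharp\|_\infty + \int_{(t-\ell^2)_+}^t ds\, \|e^{(t-s)\Delta} \xi^\sharp(s)\|_\infty~, \label{deff} \\
\DD(t) &:= \|\partial \fiap^\flat(t)\|_\infty + \gamma_d\, \ell^{-1-d/2}\, \RR(t) \label{defd}
\end{align}
for $t \in (0,T)$, and $\DD(t) := 0$ for $t \leqs 0$. Note that $\FF \leqs 2\Ss$, and that $\FF$ does not depend on $\fiap$.
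\salto
\textbf{The main result on approximate solutions.}
\begin{prop}
\label{main}
\textbf{Proposition.} Let $\fiap \in \YY(T)$ be an approximate solution, with any error and growth estimators. Suppose that a nonnegative $\HH \in L^q_{loc}([0,T))$ fulfills, for almost all $t \in (0,T)$, the \textsl{control inequality}
\begin{equation}
\FF(t) + a_d\, \ell\, \DD(t - \ell^2) + \int_0^t ds\, u_\ell(t-s) \big( \HH(s) + b_d\, \ell\, \DD(s) \big)^2 \leqs \HH(t)~. \label{control}
\end{equation}
Then $T_* \geqs T$. Furthermore,
\begin{equation}
\|\varphi(t) - \fiap(t)\|_0 \leqs \RR(t)~, \qquad \|\partial \varphi^\flat(t)\|_\infty \leqs \DD(t)~, \qquad \|\varphi^\sharp(t)\|_\infty \leqs \HH(t)
\end{equation}
for almost all $t \in (0,T)$; the first two bounds hold for all such $t$.
\end{prop}
\textbf{Proof.} See the next section. \fine
\begin{rema}
\textbf{Remarks. (i)} The errors of $\fiap$ appear in \eqref{control} only through $\RR$. Since $u_\ell$ vanishes beyond $\ell^2$, solving \eqref{control} costs no further exponential factor.
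\parn
\textbf{(ii)} Some information on the small scales of the forcing, such as $\FF$, is indispensable. In fact, for $d = 3$, smooth forces producing a blow-up are dense in $L^1_t L^2_x$ \cite{CCN}.
\end{rema}

\section{Proof of Proposition \ref{main}.}
\label{proof}
In the Lemmas of this section, times belong to $[0, \min(T,T_*))$.
\begin{prop}
\label{energy}
\textbf{Lemma.} One has $\|\varphi(t) - \fiap(t)\|_0 \leqs \RR(t)$. This remains true if $\RR$ is computed with $(\beta,\mu) = (1/2, \|\varphi\|_\infty^2/2)$.
\end{prop}
\textbf{Proof.} Let $w := \varphi - \fiap$. Since $w \in L^2_{loc} \HM{1}$ and $\dot w \in L^2_{loc} \HM{-1}$, the function $\|w\|_0^2$ is locally absolutely continuous. For almost all $t$ the fields $\varphi$, $\fiap$, $w$ are bounded and in $\HM{1}$. So $\la \varphi \cdot \partial w | w \ra = 0$, and
\[
\frac12 \frac{d}{dt} \|w\|_0^2 = - \|\partial w\|_0^2 + \la w \cdot \partial w | \fiap \ra - \la e(\fiap) | w \ra \leqs \mu \|w\|_0^2 + \ep_0 \|w\|_0 + \frac{\ep_1^2}{4\beta}~.
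\]
Put $Z := e^{-2\MM} \|w\|_0^2$ and fix $t_1$. For $t \leqs t_1$ we get $Z(t) \leqs A^2 + 2 \int_0^t ds\, e^{-\MM} \ep_0 \sqrt Z$, where $A$ is the square root appearing in \eqref{defr}, taken at $t_1$. Hence $\sqrt{Z(t_1)} \leqs A + \int_0^{t_1} ds\, e^{-\MM} \ep_0$, which is the thesis. The last statement follows from $\la w \cdot \partial w | \fiap \ra = \la w \cdot \partial w | \varphi \ra$. \fine
\begin{prop}
\label{filter}
\textbf{Lemma.} For every field $v$ on $\To^d$,
\begin{equation}
\|v^\sharp\|_\infty \leqs a_d\, \ell\, \|\partial v\|_\infty~, \qquad \|\partial v^\flat\|_\infty \leqs \gamma_d\, \ell^{-1-d/2} \|v\|_0~. \label{eqfilter}
\end{equation}
\end{prop}
\textbf{Proof.} The first bound follows from $\int dy\, |y|^2 G_{\ell^2}(y) = 2d\ell^2$. For the second, put $\theta := 2\ell^2$. The Cauchy-Schwarz inequality, the symmetry of $\Z^d$ and Poisson's formula give, for any unit vector $\omega$,
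\[
|(\omega \cdot \partial) v^\flat(x)|^2 \leqs \frac{\|v\|_0^2}{(2\pi)^d} \sum_{k \in \Z^d} \frac{|k|^2}{d} e^{-\theta |k|^2} = \frac{\|v\|_0^2}{d} \sum_{j \in \Z^d} (-\Delta G_\theta)(2\pi j)~.
\]
Now $-\Delta G_\theta(y) = (d/2\theta - |y|^2/4\theta^2) G_\theta(y)$, so the terms with $j \neq 0$ are nonpositive when $\ell^2 \leqs \pi^2/d$. The term $j = 0$ gives $\gamma_d^2 \ell^{-2-d} \|v\|_0^2$. \fine
For a unit vector $\omega$ and $\theta > 0$, we introduce the test field on $\R^d$
\begin{equation}
\Psi^\theta := \partial (\omega \cdot \partial G_\theta) - \omega\, \Delta G_\theta~.
\end{equation}
It is divergence free and solves $\partial_\theta \Psi^\theta = \Delta \Psi^\theta$. For a periodic, divergence free $v$,
\begin{equation}
\int_{\R^d} dy\, v(x+y) \cdot \Psi^\theta(y) = - \omega \cdot \Delta e^{\theta\Delta} v(x)~. \label{test}
\end{equation}
\begin{prop}
\label{kernel}
\textbf{Lemma.} Let $v : \R^d \to \R^d$ fulfill $|v(y)| \leqs h + g|y|$. Then, summing over repeated indices,
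\begin{equation}
\int_{\R^d} dy\, |v_j v_k \partial_k \Psi^\theta_j| \leqs \kappa_d\, (2\theta)^{-3/2} \big( h + g \sqrt{2(d+3)\theta} \big)^2~. \label{eqker}
\end{equation}
The right hand side is nonincreasing in $\theta$.
\end{prop}
\textbf{Proof.} See Appendix \ref{appker}. \fine
The next Lemma is the central step. It concerns the exact solution alone, and involves the large scales only through their gradient.
\begin{prop}
\label{small}
\textbf{Lemma.} Put $h(t) := \|\varphi^\sharp(t)\|_\infty$ and $g(t) := \|\partial \varphi^\flat(t)\|_\infty$ for $t > 0$, and $g(t) := 0$ for $t \leqs 0$. Then
\begin{equation}
h(t) \leqs \FF(t) + a_d\, \ell\, g(t - \ell^2) + \int_0^t ds\, u_\ell(t-s) \big( h(s) + b_d\, \ell\, g(s) \big)^2~. \label{eqsmall}
\end{equation}
\end{prop}
\textbf{Proof.} \textsl{Step 1. Testing along a trajectory.} Fix $t > 0$, a point $x$ and a unit vector $\omega$, and put $s_0 := (t - \ell^2)_+$. The field $\varphi^\flat$ is continuous and Lipschitz in space, so there is a $C^1$ path on $[s_0,t]$ with
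\[
\dot X(s) = \varphi^\flat(X(s), s)~, \qquad X(t) = x~.
\]
For $\theta_0 > 0$ let $\theta(s) := \theta_0 + t - s$, and
\[
I(s) := \int_{\R^d} dy\, \varphi(X(s) + y, s) \cdot \Psi^{\theta(s)}(y)~.
\]
This function is absolutely continuous, and we differentiate it using \eqref{ns}. The projection $\LP$ can be dropped because $\Psi^\theta$ is divergence free. The Laplacian cancels the derivative with respect to $\theta$. Putting $v(y) := \varphi(X(s) + y, s) - \dot X(s)$, we are left with
\[
\dot I = \int dy\, v_k \varphi_j \partial_k \Psi^\theta_j + \int dy\, \xi \cdot \Psi^\theta = \int dy\, v_k v_j \partial_k \Psi^\theta_j + \int dy\, \xi \cdot \Psi^\theta~.
\]
In the second equality we have used $\dive v = 0$ to subtract the constant $\dot X_j$. By the choice of the path,
\begin{equation}
|v(y)| \leqs h(s) + g(s) |y|~. \label{vy}
\end{equation}
\textsl{Step 2. Integration.} Let $\varepsilon > 0$. We integrate $\dot I$ over $s \in (s_0,t)$, and then over $\theta_0 \in (\varepsilon, \varepsilon + \ell^2)$. We use \eqref{test} and the identity $-\int_r^{r+\ell^2} d\theta\, \Delta e^{\theta\Delta} f = e^{r\Delta} f^\sharp$. The result is
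\begin{align*}
\omega \cdot [e^{\varepsilon\Delta} \varphi^\sharp(t)](x) ={}& \omega \cdot [e^{(\varepsilon + t - s_0)\Delta} \varphi^\sharp(s_0)](X(s_0)) + \int_{s_0}^t ds\, \omega \cdot [e^{(\varepsilon + t - s)\Delta} \xi^\sharp(s)](X(s)) \\
&+ \int_{s_0}^t ds \int_{\varepsilon + t - s}^{\varepsilon + t - s + \ell^2} d\theta \int dy\, v_k v_j \partial_k \Psi^\theta_j~.
\end{align*}
\textsl{Step 3. Estimates.} If $t \leqs \ell^2$, the first term on the right is at most $\|e^{t\Delta} f_0^\sharp\|_\infty$. If $t > \ell^2$, it is at most $\|(\varphi^\flat)^\sharp(t - \ell^2)\|_\infty \leqs a_d \ell g(t - \ell^2)$, by \eqref{eqfilter}. The second term is bounded by the integral in \eqref{deff}.

To the third term we apply \eqref{eqker} and \eqref{vy}. By monotonicity in $\theta$ we can put $\varepsilon = 0$ in the resulting bound. Then $\theta \leqs 2\ell^2$, so that $\sqrt{2(d+3)\theta} \leqs b_d \ell$. Moreover $\kappa_d \int_r^{r + \ell^2} d\theta\, (2\theta)^{-3/2} = u_\ell(r)$ for $0 < r < \ell^2$.

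Since $x$ and $\omega$ are arbitrary, $\|e^{\varepsilon\Delta} \varphi^\sharp(t)\|_\infty$ is bounded by the right hand side of \eqref{eqsmall}. Sending $\varepsilon \to 0$ gives the thesis. \fine
\textbf{Proof of Proposition \ref{main}.} On $(0, \min(T,T_*))$, Lemmas \ref{energy} and \ref{filter} give $g \leqs \DD$. So \eqref{eqsmall} holds with $\DD$ in place of $g$. Subtracting \eqref{control}, we find that $z := (h - \HH)_+$ fulfills
\[
z(t) \leqs \int_0^t ds\, u_\ell(t-s) \big( h + \HH + 2 b_d \ell \DD \big)(s)\, z(s)
\]
almost everywhere. By Lemma \ref{gron}, $h \leqs \HH$ almost everywhere.

Suppose $T_* < T$. On $[0,T_*)$ the norm $\|\varphi\|_0 \leqs \|\fiap\|_0 + \RR$ is bounded, and hence so is $\|\varphi^\flat\|_\infty$. Furthermore $h \leqs \HH \in L^q(0,T_*)$. Thus $\|\varphi\|_\infty \in L^q(0,T_*)$, contradicting Proposition \ref{local} (i). \fine

\section{Applications of Proposition \ref{main}.}
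\label{appl}
\textbf{An explicit threshold.} Choose $x \in (0, \pi^2/d]$ so small that the constant
\begin{equation}
c_d := \frac{x^{(d-2)/4}}{(a_d + b_d) \gamma_d} \Big( \frac{1}{4\Gamma_d} - (a_d + b_d) x - 2 x^{3/2} \Big) \label{cd}
\end{equation}
is positive.
\begin{prop}
\label{thresh}
\textbf{Proposition.} Assume \eqref{sig} for some $\sigma \geqs 1$, and suppose
\begin{equation}
\RR(t) \leqs c_d\, \sigma^{-(d-2)/4} \qquad \mbox{for $t \in [0,T)$}~. \label{eqthresh}
\end{equation}
Then $T_* \geqs T$. For $d = 3$, the constant $c_3$ can be replaced by $1/27$.
\end{prop}
\textbf{Proof.} Take $\ell^2 := x/\sigma$. Then $\DD \leqs D$, where $\ell^2 D := x + \gamma_d c_d x^{-(d-2)/4}$; note that $D \geqs \sigma$. Eq. \eqref{cd} says that
\begin{equation}
(a_d + b_d) \ell D + \frac{2 x^{3/2}}{\ell} = \frac{1}{4\Gamma_d \ell}~. \label{says}
\end{equation}
The datum term in $\FF(t)$ and the term $a_d \ell \DD(t - \ell^2)$ are never present together. By \eqref{eqfilter}, each is at most $a_d \ell D$. The forcing term in $\FF$ is at most $2\ell^2 \sigma^{3/2} = 2x^{3/2}/\ell$. We try the positive constant $\HH := 1/(2\Gamma_d \ell) - b_d \ell D$. The left hand side of \eqref{control} is then at most
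\[
a_d \ell D + \frac{2x^{3/2}}{\ell} + \frac{1}{4\Gamma_d \ell}~,
\]
and this equals $\HH$ by \eqref{says}.

For $d = 3$ one has $a_3 + b_3 = 3\sqrt 6$, $\gamma_3 < 0.04455$ and $\Gamma_3 < 3.366$. The choice $x = 1/500$ gives $c_3 > 0.038 > 1/27$. \fine
With $(\beta,\mu) = (1, \str(\fiap))$ and $\ep_1 = 0$, this proves the criterion \eqref{crit}.
\begin{rema}
\textbf{Example.} Let $d = 3$, $\xi = 0$, $A > 0$ and
\[
\fiap(x,t) := A e^{-2t} (\sin x_1 \cos x_2, -\cos x_1 \sin x_2, 0)~.
\]
Then $e(\fiap) = 0$ and $\str(\fiap) = \|\partial \fiap\|_\infty = A e^{-2t}$. So a datum $f_0$ has a global solution if
\[
\|f_0 - \fiap(0)\|_0 \leqs \frac{\sigma^{-1/4} e^{-A/2}}{27}~, \qquad \sigma := \max(1, A, \|\partial f_0\|_\infty)~.
\]
By comparison, the exponent generated by \eqref{old} is quadratic in $A$.
\end{rema}
\textbf{The criterion is complete.} The next result is a converse to Proposition \ref{main}.
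\begin{prop}
\label{complete}
\textbf{Proposition.} Let $T < T_*$, and let $\varphi_j \in \YY(T)$ be a sequence such that:
\parn
(a) $(\varphi_j)$ is bounded in $L^\infty((0,T), \HM{0})$ and converges to $\varphi$ in $L^2((0,T), \HM{0})$;
\parn
(b) $\varphi_j(0) \to f_0$ in $\HM{0}$, and $e(\varphi_j) \to 0$ in $L^2((0,T), \HM{-m})$ for some $m$.
\parn
Then there are $\ell, \theta > 0$ such that, for all large $j$, the control inequality for $\fiap := e^{\theta\Delta} \varphi_j$ has a solution on $[0,T)$. The estimators used are $\delta = \|\fiap(0) - f_0\|_0$, $\ep_0 = 0$, the smallest $\ep_1$ in \eqref{err}, and $(\beta,\mu) = (1/2, \|\fiap\|_\infty^2/2)$.
\end{prop}
\textbf{Proof.} All norms in time refer to $(0,T)$.
\parn
\textsl{Step 1. The energy radius is small.} Put $\psi_j := e^{\theta\Delta} \varphi_j$ and $\psi := e^{\theta\Delta} \varphi$. By (a), $\varphi_j \to \varphi$ in $L^p L^2$ for all finite $p$. So $\psi_j \to \psi$ in $L^p L^\infty$, and $\varphi_j \otimes \varphi_j \to \varphi \otimes \varphi$ in $L^2 L^1$. We have
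\[
e(\psi_j) = e^{\theta\Delta} e(\varphi_j) + (e^{\theta\Delta} - 1) \xi + \LP \dive \big( \psi_j \otimes \psi_j - e^{\theta\Delta} (\varphi_j \otimes \varphi_j) \big)~.
\]
For fixed $\theta$ and $j \to \infty$, this converges in $L^2 \HM{-1}$ to
\[
(e^{\theta\Delta} - 1) \xi + \LP \dive \big( \psi \otimes \psi - e^{\theta\Delta} (\varphi \otimes \varphi) \big)~.
\]
The latter tends to zero in the same space for $\theta \to 0$, because $\varphi \in L^\infty L^2 \cap L^2 L^\infty \subset L^4 L^4$. The datum error behaves in the same way, and $\|\psi\|_\infty \leqs \|\varphi\|_\infty$. Therefore $\rho(\theta) := \limsup_j \sup_t \RR(t)$ tends to zero with $\theta$.
\parn
\textsl{Step 2. Solving the control inequality.} Put $P(t) := \FF(t) + a_d \ell \DD(t - \ell^2) + b_d \ell \DD(t)$. Since $\FF \leqs 2\Ss$ and $\ell \|\partial v^\flat\|_\infty \leqs C \|v\|_\infty$, we have
\[
\limsup_j \|P\|_{L^q} \leqs C_* \big( 1 + \ell^{-d/2} \rho(\theta) \big)
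\]
with $C_* > 0$ independent of $\ell$ and $\theta$. We choose $\ell$ with $12\, C_* \|u_\ell\|_{L^{q'}} \leqs 1$, and then $\theta$ with $\rho(\theta) \leqs \ell^{d/2}$. For large $j$ this gives $4 \|u_\ell\|_{L^{q'}} \|P\|_{L^q} \leqs 1$. By \eqref{young}, the nondecreasing sequence $Y_0 := 0$, $Y_{i+1} := P + u_\ell * Y_i^2$ fulfills $\|Y_i\|_{L^q} \leqs 2\|P\|_{L^q}$. If $Y$ is its limit, $\HH := Y - b_d \ell \DD \geqs 0$ solves \eqref{control} with equality. \fine
\begin{rema}
\textbf{Remarks. (i)} If (b) holds with $m = 1$, then (a) follows from the last statement of Lemma \ref{energy}. So it suffices that the errors tend to zero in the energy norm.
\parn
\textbf{(ii)} The Galerkin solutions of \cite{MP} fulfill (a) and (b) when the sets of modes exhaust $\Z^d \setminus \{0\}$. Item (a) follows from the usual compactness argument and weak-strong uniqueness \cite{Lem,Tem}. The error is the part of $\LP \dive (\varphi_j \otimes \varphi_j) - \xi$ outside the Galerkin modes. Since $\varphi_j \otimes \varphi_j$ is bounded in $L^\infty L^1$, item (b) holds for $m > d/2 + 1$.
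\end{rema}
\textbf{The distance in Sobolev norms.} Assume the hypotheses of Proposition \ref{local} (iii). Let $K_n$ and $u_-(t) = O(t^{-1/2})$ be the quantities computed in \cite{MP}, so that
\[
\|\LP(v \cdot \partial w)\|_{n-1} \leqs K_n \|v\|_n \|w\|_n~, \qquad \|e^{t\Delta} v\|_n \leqs u_-(t) \|v\|_{n-1}~.
\]
Let $\fiap \in \YY(T) \cap C([0,T), \HM{n})$, with $e(\fiap) \in C([0,T), \HM{n-1})$. Given $\tau \in (0,+\infty]$, put
\[
\mathcal{I}(t) := \begin{cases} e^{-t} \|\fiap(0) - f_0\|_n & \mbox{if $t \leqs \tau$}~, \\ \RR(t - \tau) \sup_{k \neq 0} (1 + |k|^2)^{n/2} e^{-\tau |k|^2} & \mbox{if $t > \tau$}~. \end{cases}
\]
\begin{prop}
\label{sob}
\textbf{Proposition.} Suppose that a measurable, locally bounded $\RR_n \geqs 0$ fulfills, for all $t \in [0,T)$,
\begin{equation}
\mathcal{I}(t) + \int_{(t-\tau)_+}^t \!\! ds\, u_-(t-s) \Big[ \|e(\fiap)\|_{n-1} + K_n \big( 2 \|\fiap\|_n \RR_n + \RR_n^2 \big) \Big](s) \leqs \RR_n(t)~. \label{eqsob}
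\end{equation}
Then $T_* \geqs T$, and $\|\varphi(t) - \fiap(t)\|_n \leqs \RR_n(t)$ on $[0,T)$.
\end{prop}
\textbf{Proof.} For $t < \min(T,T_*)$, write the Duhamel formula for $w = \varphi - \fiap$ starting from time $(t-\tau)_+$. By Lemma \ref{energy}, the initial term has $\HM{n}$ norm at most $\mathcal{I}(t)$. So $\|w\|_n$ fulfills the reverse of \eqref{eqsob}. Lemma \ref{gron}, applied to $(\|w\|_n - \RR_n)_+$, gives $\|w\|_n \leqs \RR_n$ almost everywhere. Inserting this in the integral gives the same bound everywhere. Since $\HM{n} \subset L^\infty$, Proposition \ref{local} (i) excludes $T_* < T$. \fine
For $\tau = +\infty$ this is \eqref{old}, with the error estimator of Lemma 3.4 in \cite{MP}. To see the effect of a finite $\tau$, let $\|\fiap\|_n \leqs D_n$, $\|e(\fiap)\|_{n-1} \leqs E_n$ and $U := \int_0^\tau u_-$. Choose $\tau$ such that $8 K_n D_n U \leqs 1$. Then the constant $\RR_n := 2(\sup \mathcal{I} + U E_n)$ solves \eqref{eqsob} whenever $4 K_n U \RR_n \leqs 1$. Thus the only exponential factor in the $\HM{n}$ distance is the one in $\RR$.

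\section{Optimality of the criterion.}
\label{opt}
From here to the end of Section \ref{sectrig}, $d = 3$.
\begin{prop}
\textbf{Definition.} Let $\sigma \geqs 1$ and $L \geqs 0$. Consider all $T > 0$ and all smooth $f_0$, $\xi$, $\fiap$ such that \eqref{sig} holds, $\int_0^T dt\, \str(\fiap) \leqs L$, and $T_* < T$. We denote with $\ep_*(\sigma,L)$ the infimum, over all these choices, of the total error
\[
\EE := \|\fiap(0) - f_0\|_0 + \int_0^T dt\, \|e(\fiap)(t)\|_0~.
\]
\end{prop}
\begin{prop}
\label{sharp}
\textbf{Proposition.} (i) For all $\sigma \geqs 1$ and $L \geqs 0$,
\[
\ep_*(\sigma,L) \geqs \frac{1}{27}\, \sigma^{-1/4} e^{-(1 - 1/\sigma) L}~.
\]
(ii) For each $\eta \in (0,1)$ there are $C_\eta$, $\sigma_\eta$, $L_\eta$ such that, for all $\sigma \geqs \sigma_\eta$ and $L \geqs 0$,
\[
\ep_*(\sigma,L) \leqs C_\eta\, \sigma^{-1/4} e^{-(1-\eta) L}~.
\]
If $L \geqs L_\eta$, this bound is realized with $e(\fiap) = 0$ and $T \leqs C_\eta L/\sigma$.
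\end{prop}
The proof of (ii) uses the following result, which is Theorem 1.1 of \cite{OAI} and Corollary 1.3 of \cite{LR}.
\begin{prop}
\label{blow}
\textbf{Proposition \cite{OAI,LR}.} There are $R_0 > 0$, a force $f_B \in C_c^\infty(\R^3 \times (0,+\infty), \R^3)$ and smooth fields $u_B$, $p_B$ on $\R^3 \times [0,1)$ such that
\[
\dot u_B + u_B \cdot \partial u_B + \partial p_B = \Delta u_B + f_B~, \qquad \dive u_B = 0~.
\]
The fields $u_B$, $p_B$, $f_B$ vanish for $|x| \geqs R_0$ and for $t$ near $0$, and $\limsup_{t \to 1} \|u_B(t)\|_\infty = +\infty$.
\end{prop}
We extend these fields by zero to negative times. We work on the large tori $\To^3_N := (\R/2\pi N \Z)^3$, $N \geqs 1$, with the same notations as on $\To^3$. The scaling
\begin{equation}
v(x,t) \mapsto N v(Nx, N^2 t)~, \qquad \xi(x,t) \mapsto N^3 \xi(Nx, N^2 t) \label{scale}
\end{equation}
brings the NS equations from $\To^3_N$ to $\To^3$. It multiplies Lipschitz constants by $N^2$ and the total error by $N^{-1/2}$, and it preserves $\int dt\, \str(v)$. In the next two Lemmas $V$, $w$, $W_0$, $\xi$, $\varphi$, $\fiap$ are smooth, real, divergence free and of zero mean.

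The first Lemma gives a perturbation that grows at almost the maximal rate, and whose growth is visible at a single point.
\begin{prop}
\label{amp}
\textbf{Lemma.} Let $\eta \in (0,1/2)$. There are positive constants $c$, $N_0$ and $C_m$ ($m \in \N$), depending only on $\eta$, with the following property. For each integer $N \geqs N_0$ and each $L \geqs 0$, there are $t_1 \in [0, C_0 L]$ and fields $V$, $w$ on $\To^3_N \times [0,+\infty)$ such that
\begin{equation}
\dot w - \Delta w + \LP \dive (V \otimes w + w \otimes V) = 0~, \label{lin}
\end{equation}
and:
\parn
(a) $V$ vanishes for $t$ outside a compact subset of $(0,t_1)$, $\|V\|_{C^m} + \|\dot V\|_{C^m} \leqs C_m$, and $\int_0^{t_1} dt\, \str(V) \leqs L$;
\parn
(b) $\|w(t_1)\|_\infty = 1$, and $\|w(t)\|_{C^m} \leqs C_m e^{-c(t_1 - t)}$ for $t \in [0,t_1]$;
\parn
(c) $\|w(0)\|_0 \leqs C_0 e^{-(1 - 2\eta) L}$.
\end{prop}
\textbf{Proof.} See Section \ref{secamp}. \fine
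The second Lemma says that two flows with a large difference can be driven by the same force so that only one of them blows up.
\begin{prop}
\label{trig}
\textbf{Lemma.} Given constants $C_m$ ($m \in \N$), there are $\alpha, t_2, C' > 0$ with the following property. Let $N \geqs 1$, and let $W_0$ be a field on $\To^3_N$ with $\|W_0\|_\infty = 1$ and $\|W_0\|_{C^m} \leqs C_m$ for all $m$. Then there are fields $\xi$ for $t \geqs 0$, $\fiap$ for $t \in [0,3t_2]$ and $\varphi$ for $t \in [0,2t_2)$, such that:
\parn
(a) $\NN(\fiap) = \xi$ and $\NN(\varphi) = \xi$;
\parn
(b) $\varphi = -\fiap = (\alpha/2)\, e^{t\Delta} W_0$ for $t$ near $0$;
\parn
(c) $\|\partial \fiap\|_\infty \leqs C'$ and $\|\xi\|_\infty \leqs C'$, while $\varphi$ is unbounded for $t \to 2t_2$.
\end{prop}
\textbf{Proof.} See Section \ref{sectrig}. \fine
\textbf{Proof of Proposition \ref{sharp}.} (i) Take $\ep_1 = 0$ and $(\beta,\mu) = (0, \str(\fiap) - 1)$. From $0 \leqs \str(\fiap) \leqs \sigma$ we get $\mu \leqs (1 - 1/\sigma) \str(\fiap)$, whence $\RR \leqs e^{(1 - 1/\sigma) L} \EE$. Now apply Proposition \ref{thresh}.
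\parn
(ii) We prove the statement with $2\eta$ in place of $\eta$, for $\eta \in (0,1/2)$. All constants depend only on $\eta$.
\parn
\textsl{Step 1. Two solutions with the same force.} Apply Lemma \ref{amp} with some $L' \geqs 0$ in place of $L$, and let $\alpha$, $t_2$ be given by Lemma \ref{trig} for the constants $C_m$. On $[0,t_1]$ we put
\[
\varphi := V + \frac{\alpha}{2} w~, \qquad \fiap := V - \frac{\alpha}{2} w~, \qquad \xi := \NN(V) + \frac{\alpha^2}{4} \LP \dive (w \otimes w)~.
\]
By \eqref{lin}, $\NN(\varphi) = \NN(\fiap) = \xi$; this is Golovkin's trick. After $t_1$ we continue the three fields by Lemma \ref{trig}, with $W_0 := w(t_1)$. The junction is smooth, because near $t_1$ we have $V = 0$ and $w$ solves the heat equation.

Put $T := t_1 + 3t_2$ and $f_0 := \varphi(0)$. The two Lemmas and \eqref{oseen} give constants $C'', L_\eta \geqs 1$ such that, on $[0,T]$,
\[
\|\partial \fiap\|_\infty \leqs C''~, \quad \|\partial f_0\|_\infty \leqs C''~, \quad \|\xi\|_\infty \leqs (C'')^{3/2}~, \quad \int_0^T dt\, \str(\fiap) \leqs L' + L_\eta~.
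\]
For the last bound we have used the subadditivity of $\str$ and the exponential factor in Lemma \ref{amp} (b). Moreover $e(\fiap) = 0$ and $\|\fiap(0) - f_0\|_0 \leqs \alpha C_0 e^{-(1-2\eta) L'}$. By uniqueness and Proposition \ref{local} (iii), $T_* = t_1 + 2t_2 < T$.
\parn
\textsl{Step 2. Scaling.} Given $L \geqs L_\eta$ and a large $\sigma$, take $L' := L - L_\eta$ and $N := \lfloor (\sigma/C'')^{1/2} \rfloor \geqs N_0$, and apply \eqref{scale}. Then \eqref{sig} holds, $\EE \leqs C \sigma^{-1/4} e^{-(1-2\eta) L}$ and $T \leqs C L/\sigma$.
\parn
\textsl{Step 3. The case $L < L_\eta$.} On $\To^3_N$, with $\pi N > R_0$, take $f_0 = 0$, $\fiap = 0$, $T = 2$ and $\xi = \LP f_B$, where $f_B$ is periodized. The exact solution is the periodization of $u_B$, so $T_* = 1$. Both $\EE$ and $\|\xi\|_\infty \leqs C \|f_B\|_{H^2}$ are bounded uniformly in $N$. Scaling as in Step 2 gives $\ep_*(\sigma,L) \leqs C \sigma^{-1/4}$, which suffices since $L < L_\eta$. \fine
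\begin{rema}
\textbf{Remarks. (i)} Item (i) of the Proposition shows that item (ii) is false for $\eta = 0$, and that $\sigma_\eta \geqs 1/\eta$ is necessary. We do not determine the exact rate of decay in $L$ for a fixed $\sigma$.
\parn
\textbf{(ii)} For fixed $\sigma \geqs \sigma_\eta$, the datum error in the example is a trigonometric polynomial whose degree does not depend on $L$. So a perturbation that is exponentially small in $T$, in any Sobolev norm, can cause a blow-up before time $T$. The exponential dependence on $T$ of the criteria recalled in the Introduction is therefore unavoidable.
\end{rema}

\section{Proof of Lemma \ref{amp}.}
\label{secamp}
We write $x = (x', x_3)$ with $x' \in \R^2$. Three parameters $\varepsilon$, $T_0$, $\Omega$ will be chosen in this order, depending only on $\eta$.
\salto
\textsl{Step 1. A planar flow with maximal stretching.} Put
\[
J := \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}~, \qquad S := \begin{pmatrix} -1 & 0 \\ 0 & 1 \end{pmatrix}~, \qquad A(t) := J + e^{-tJ} S e^{tJ}~.
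\]
The matrix $A(t)$ is traceless, and its symmetric part has eigenvalues $\pm 1$. The solutions of $\dot X = A X$ are $X(t) = e^{-tJ} e^{t(2J+S)} X(0)$. They fulfill $|X(t)| \leqs C |X(0)|$ for all $t$, since $2J + S$ has eigenvalues $\pm i\sqrt 3$. On the other hand, the solution of $\dot B = -AB$, $B(0) = 1$ is $B(t) = e^{-tJ} e^{-tS}$. So $\tr B(T_0) \geqs e^{T_0}$ when $T_0 \in 2\pi\N$.

Write $A(t) x' = J \partial Q(x',t)$, where $Q$ is a quadratic form with bounded coefficients. Let $\chi_0 : \R \to [0,1]$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,+\infty)$. We put
\[
\chi(x') := \chi_0(\varepsilon \log |x'|)~, \qquad v := J \partial (\chi Q)~,
\]
and extend $v$ with period $2\pi$. This field is smooth, divergence free and of zero mean. Since $|x'| |\partial \chi| + |x'|^2 |\partial^2 \chi| \leqs C\varepsilon$, its Jacobian matrix is $Dv = \chi A + O(\varepsilon)$. We fix $\varepsilon$ so that $\str(v) \leqs 1 + \eta/4$.

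Let $X(t,x')$ be the flow of $v$, and let $B(t,x')$ solve $\dot B = -Dv(X,t) B$, $B(0) = 1$. There is a disc $E$ centered at the origin whose trajectories remain forever in the region where $v = A x'$. For $T_0 \in 2\pi\N$ it follows that
\[
\int_{\To^2} dx'\, |\tr B(T_0,x')| \geqs |E|\, e^{T_0}~.
\]
We fix such a $T_0 > 0$, so large that $|E| e^{T_0} \geqs 32 \pi^2 e^{(1-\eta/2) T_0}$.
\salto
\textsl{Step 2. Adjusting a phase.} Consider the function equal to $0$ where $\tr B(T_0,x') \geqs 0$, and to $\pi$ elsewhere. Approximate it in $L^1$ by a smooth real function, and subtract the mean of the latter. We obtain a smooth $\vartheta$ of zero mean such that the matrix
\[
M_0 := \frac{1}{4\pi^2} \int_{\To^2} dx'\, e^{i\vartheta(x')} B(T_0,x')
\]
fulfills
\begin{equation}
|\tr M_0| \geqs \frac{|E| e^{T_0}}{8\pi^2} \geqs 4 e^{(1-\eta/2) T_0}~. \label{trace}
\end{equation}
Define a scalar function $g$ of zero mean by $g(X(t,x'), t) := -\vartheta(x')/T_0$. For $a' \in \C^2$, let $b(x',t) \in \C^2$ solve
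\begin{equation}
\dot b + v \cdot \partial b + b \cdot \partial v + i g b = 0~, \qquad b(x',0) = a'~. \label{eqb}
\end{equation}
Then $b(X(T_0,x'), T_0) = e^{i\vartheta(x')} B(T_0,x') a'$. Since the flow preserves area, the mean of $b(T_0)$ is $M_0 a'$.

Now take a smooth nondecreasing map $\rho$ of $[0,1]$ onto $[0,T_0]$, constant near both endpoints. We replace $v(t)$, $g(t)$, $b(t)$ with $\dot\rho(t) v(\rho(t))$, $\dot\rho(t) g(\rho(t))$, $b(\rho(t))$, and keep the same names. Eq. \eqref{eqb} is preserved, and $v$, $g$ vanish near $t = 0, 1$. Moreover $\int_0^1 dt\, \str(v) \leqs (1 + \eta/4) T_0$, and $b(1)$ has mean $M_0 a'$.
\salto
\textsl{Step 3. Short waves in three dimensions.} For a large $\Omega$, put
\[
\tilde V := (v, g/\Omega)~, \qquad \nu := \Omega^{-3}~, \qquad \mathcal{B}_N := \{ k \in \Z^3/N : |k - (0,0,\Omega)| < 1/\Omega \}~.
\]
The field $\tilde V$ does not depend on $x_3$ and is divergence free. For $k \in \mathcal{B}_N$ and $a \in \C^3$ with $k \cdot a = 0$, consider on $\To^3_N$ the problem
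\begin{equation}
\dot w - \nu \Delta w + \LP (\tilde V \cdot \partial w + w \cdot \partial \tilde V) = 0~, \qquad w(0) = e^{ik \cdot x} a~. \label{bloch}
\end{equation}
By uniqueness, $w = e^{ik \cdot x} W$ with $W$ of period $2\pi$. Let $M(k) a$ be the mean of $W(1)$. This defines a linear map $M(k)$ of the plane $k \cdot a = 0$ into itself. We use $a' = (a_1,a_2)$ as a coordinate on this plane.

We compare $w$ with
\[
\tilde w := e^{ik \cdot x} (b, b_3)~, \qquad b_3 := \frac{i}{k_3} (\dive b + i k' \cdot b)~.
\]
This field is divergence free, has zero mean, and equals $w$ at $t = 0$. By \eqref{eqb}, the field $\dot{\tilde w} - \nu \Delta \tilde w + \tilde V \cdot \partial \tilde w + \tilde w \cdot \partial \tilde V$ is $e^{ik \cdot x}$ times a vector with horizontal and vertical parts
\[
i (v \cdot k') b + i g \Big( \frac{k_3}{\Omega} - 1 \Big) b - \nu \Delta_k b~, \qquad
\dot b_3 + v \cdot \partial b_3 + i (\tilde V \cdot k) b_3 + \frac{b \cdot \partial g}{\Omega} - \nu \Delta_k b_3~,
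\]
where $\Delta_k := \Delta + 2ik \cdot \partial - |k|^2$. Both are $O(|a'|/\Omega)$, uniformly in $x$, $t$, $k$ and $N$. The energy inequality for $w - \tilde w$ then shows that its root mean square over $\To^3_N$ is $O(|a'|/\Omega)$ on $[0,1]$. Therefore
\[
M(k) = M_0 + O(1/\Omega)~, \qquad \mbox{uniformly in $N$ and $k \in \mathcal{B}_N$}~.
\]
Put $\Lambda := (1 + \eta/2) T_0$. We fix $\Omega$ so large that $\int_0^1 dt\, \str(\tilde V) \leqs \Lambda$ and $|\tr M(k)| \geqs |\tr M_0|/2$. By \eqref{trace}, each $M(k)$ has an eigenvalue $\lambda_k$ with
\begin{equation}
|\lambda_k| \geqs e^{(1-\eta/2) T_0} \geqs e^{(1-\eta) \Lambda}~. \label{eig}
\end{equation}
Finally we put $\tau := \nu$ and $V_0(x,t) := \nu^{-1} \tilde V(x, t/\nu)$. This change of time turns \eqref{bloch} into Eq. \eqref{lin} for $V_0$, on $[0,\tau]$. It leaves $M(k)$ and the time integral of $\str$ unchanged.
\salto
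\textsl{Step 4. Averaging over translations.} Let $\Phi_y$ be the solution operator of \eqref{lin} over $[0,\tau]$, for the translated field $V_0(x - y, t)$. With $W$ as in Step 3, taken at the final time,
\[
\Phi_y (e^{ik \cdot x} a) = e^{ik \cdot x} W(x - y)~.
\]
The average of this over $y \in [0,2\pi]^3$ is $e^{ik \cdot x} M(k) a$. Put $p := \lfloor L/\Lambda \rfloor$. Averaging successively over $y_1, \dots, y_p$, we find that the average of $\Phi_{y_p} \cdots \Phi_{y_1} (e^{ik \cdot x} a)$ is $e^{ik \cdot x} M(k)^p a$.

For $N \geqs N_0$, the cardinality $\# \mathcal{B}_N$ is at least a positive constant times $N^3$. Let $a^{(k)} \in \C^3$ be a unit eigenvector for $\lambda_k$. For some component $r \in \{1,2,3\}$ we have $\sum_k |a^{(k)}_r| \geqs \# \mathcal{B}_N/3$. We choose the phases of the eigenvectors so that $\lambda_k^p a^{(k)}_r \geqs 0$, and put
\[
w_0 := \frac{1}{\# \mathcal{B}_N}\, \mbox{Re} \sum_{k \in \mathcal{B}_N} e^{ik \cdot x} a^{(k)}~.
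\]
By orthogonality $\|w_0\|_0 \leqs (2\pi N)^{3/2} (\# \mathcal{B}_N)^{-1/2} \leqs C$, and clearly $\|w_0\|_{C^m} \leqs C_m$. By \eqref{eig}, the average of the $r$-th component of $\Phi_{y_p} \cdots \Phi_{y_1} w_0$ at $x = 0$ is at least $e^{(1-\eta) \Lambda p}/3$.

So there is a choice of $y_1, \dots, y_p$ with the following property. Let $V(x,t) := V_0(x - y_j, t - (j-1)\tau)$ for $t \in [(j-1)\tau, j\tau]$, and let $w$ solve \eqref{lin} with datum $w_0$. Then the numbers $A_j := \|w(j\tau)\|_\infty$ fulfill
\[
A_p \geqs \frac13\, e^{(1-\eta) \Lambda p}~.
\]
\textsl{Step 5. The stopping time.} Let $j_* \in \{0, \dots, p\}$ maximize $A_j e^{-\eta \Lambda j}$. Then
\begin{equation}
A_{j_*} e^{-\eta \Lambda j_*} \geqs \frac13\, e^{(1-2\eta) \Lambda p} \geqs \frac13~, \qquad A_j \leqs A_{j_*} e^{-\eta \Lambda (j_* - j)} ~~\mbox{for $j \leqs j_*$}~. \label{stop}
\end{equation}
By \eqref{oseen} and the singular Gronwall inequality, the $C^m$ norm of $w$ grows by at most a fixed factor over a time $\tau$, uniformly in $N$. Moreover $V$ vanishes during a fixed initial part of each period, where $w$ is smoothed by the heat equation. Hence $\|w(j\tau)\|_{C^m} \leqs C_m A_{j-1}$ for $j \geqs 1$. For $j = 0$, Eq. \eqref{stop} gives $\|w_0\|_{C^m} \leqs 3 C_m A_{j_*} e^{-\eta \Lambda j_*}$.

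We put $t_1 := j_* \tau$ and $c := \eta \Lambda/\tau$. We redefine $V$ to be zero after $t_1$, and divide $w$ by $A_{j_*}$. Item (a) is clear. After enlarging the constants, (b) follows from the last estimates and \eqref{stop}, and (c) follows from \eqref{stop} and $\Lambda p > L - \Lambda$. \fine

\section{Proof of Lemma \ref{trig}.}
\label{sectrig}
The idea is to bring $\varphi$ to rest and then to apply the force $f_B$. At that moment $\fiap$ is close to a large constant velocity near the support of $f_B$. It carries the fluid through this support too quickly for the force to have a significant effect.

After a translation we can assume $|W_0(0)| = 1$. We will choose $K$ large, and then $\lambda$ small. We work on $\To^3_{N/\lambda}$ with
\[
W(x) := K W_0(\lambda x)~, \qquad w_1(t) := e^{t\Delta} W~.
\]
Below, $C$ denotes constants independent of $K$, $\lambda$, $N$, $W_0$, while $C_K$ can also depend on $K$ and on the $C_m$. The constants in the Sobolev inequalities we use are uniform on tori of period at least $2\pi$. For small $\lambda$, all compactly supported fields below fit in one period cell and are periodized.
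\salto
\textsl{Step 1. The singular solution.} Let $\chi$ be smooth, with values in $[0,1]$, equal to $1$ near $t = 0$ and to $0$ for $t \geqs 1$. We put
\[
u_1 := \frac{\chi}{2}\, w_1~, \qquad \varphi(t) := u_1(t) + u_B(t-1)~, \qquad \xi(t) := \NN(u_1)(t) + \LP f_B(t-1)~.
\]
The two summands of $\varphi$ have disjoint supports in time. So $\NN(\varphi) = \xi$ on $[0,2)$, and $\varphi$ is unbounded for $t \to 2$. By \eqref{oseen} and the Sobolev inequality, $\|\xi\|_\infty \leqs C_K$.
\salto
\textsl{Step 2. The second solution, without $f_B$.} Let $\psi$ solve $\NN(\psi) = \NN(u_1)$, $\psi(0) = -W/2$. The field $\psi_1 := u_1 - w_1$ has the same datum, and
\[
\NN(\psi_1) - \NN(u_1) = (1 - \chi)\, \LP \dive (w_1 \otimes w_1)~.
\]
This vanishes near $t = 0$, so $\psi = \psi_1$ there. Since $w_1(x,t) = K (e^{\lambda^2 t \Delta} W_0)(\lambda x)$, the second inequality \eqref{oseen} and scaling bound its $C^4$ norm by $C_K \lambda$. The first inequality \eqref{oseen} then gives, for $y := \psi - \psi_1$ and $t \leqs 3$,
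\[
\|y(t)\|_{C^4} \leqs C_K \lambda + C_K \int_0^t \frac{ds}{\sqrt{t-s}} \big( \|y(s)\|_{C^4} + \|y(s)\|_{C^4}^2 \big)~.
\]
As long as $\|y\|_{C^4} \leqs 1$, the singular Gronwall inequality yields $\|y\|_{C^4} \leqs C_K \lambda$. So, for small $\lambda$, $\psi$ exists on $[0,3]$ and fulfills this bound there.

Put $c := -W(0)$, so that $|c| = K$. For $t \geqs 1$ we have $\psi_1 = -w_1$. Therefore
\begin{equation}
\|\partial \psi\|_{C^3} \leqs C_K \lambda ~~\mbox{on $[0,3]$}~, \qquad |\psi(x,t) - c| \leqs C_K \lambda (1 + |x|) ~~\mbox{on $[1,3]$}~. \label{psi}
\end{equation}
\textsl{Step 3. The response to $f_B$ is small.} For $t \in [1,3]$, put
\[
Z(x,t) := \int_1^t ds\, f_B(x - (t-s) c, s-1)~,
\]
so that $\dot Z + c \cdot \partial Z = f_B(t-1)$. A point moving with speed $K$ spends a time at most $2R_0/K$ in the ball of radius $R_0$. Hence $\|Z\|_{C^6} \leqs C/K$. The support of $Z$ is within distance $R_0$ of the segment $[0,2c]$, so its volume is at most $CK$. Thus
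\[
\|Z\|_{H^6} \leqs C K^{-1/2}~.
\]
Write $z := \LP Z = Z - \partial P - \la Z \ra$, where $\la Z \ra$ is the mean. The $H^6$ norms of $z$ and $\partial P$ obey the same bound. We compute
\[
r := \NN(\psi + z) - \xi = -\Delta z + \LP \big[ (\psi - c) \cdot \partial z + z \cdot \partial \psi + z \cdot \partial z \big]~.
\]
Since $(\psi - c) \cdot \partial\, \partial_i P = \partial_i ((\psi - c) \cdot \partial P) - \partial_i \psi \cdot \partial P$, and $\LP$ annihilates gradients,
\[
\LP [(\psi - c) \cdot \partial z] = \LP \big[ (\psi - c) \cdot \partial Z + (D\psi)^T \partial P \big]~.
\]
Now \eqref{psi} and the location of the support of $Z$ give
\begin{equation}
\|r\|_{H^3} + \|\partial (\psi + z)\|_{C^3} \leqs C K^{-1/2} + C_K \lambda \qquad \mbox{on $[1,3]$}~. \label{res}
\end{equation}
\textsl{Step 4. The regular solution.} Let $\fiap$ be the maximal smooth solution of $\NN(\fiap) = \xi$, $\fiap(0) = -W/2$. It equals $\psi$ on $[0,1]$. For $t \geqs 1$, the difference $\zeta := \fiap - \psi - z$ solves
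\[
\dot\zeta - \Delta \zeta + \LP \big[ (\psi + z) \cdot \partial \zeta + \zeta \cdot \partial (\psi + z) + \zeta \cdot \partial \zeta \big] = -r~, \qquad \zeta(1) = 0~.
\]
In the $H^3$ energy estimate, the terms in which $\psi + z$ is not differentiated vanish by incompressibility. So, when the right hand side of \eqref{res} is at most $1$,
\[
\frac{d}{dt} \|\zeta\|_{H^3} \leqs C \big( 1 + \|\zeta\|_{H^3} \big) \|\zeta\|_{H^3} + \|r\|_{H^3}~,
\]
with $C$ independent of $K$. We take $K$ large, and then $\lambda$ small, so that \eqref{res} forces $\|\zeta\|_{H^3} \leqs 1$ up to time $3$. Then $\fiap$ is bounded, hence it exists and is smooth on $[0,3]$, and $\|\partial \fiap\|_\infty \leqs C_K$.

We return to $\To^3_N$ by the scaling $v(x,t) \mapsto \lambda^{-1} v(x/\lambda, t/\lambda^2)$. This gives the thesis with $\alpha := K/\lambda$ and $t_2 := \lambda^2$. \fine

\appendix
\section{Appendix. Proof of Proposition \ref{local}.}
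\label{apploc}
(i) The argument goes back to \cite{FJR}. Let $X_\tau := C([0,\tau], \HM{0}) \cap L^q((0,\tau), L^\infty)$. By admissibility and the linear energy estimate, $\varphi_0(t) := e^{t\Delta} f_0 + \int_0^t ds\, e^{(t-s)\Delta} \xi(s)$ belongs to $X_\tau$ for each $\tau$. Put
\[
\mathcal{Q}(v,w)(t) := -\int_0^t ds\, e^{(t-s)\Delta} \LP \dive (v \otimes w)(s)~.
\]
Eqs. \eqref{oseen}, \eqref{young} and the linear energy estimate give
\begin{align*}
\|\mathcal{Q}(v,w)\|_{L^q L^\infty} &\leqs C \tau^{1/2 - 1/q} \|v\|_{L^q L^\infty} \|w\|_{L^q L^\infty}~, \\
\|\mathcal{Q}(v,w)\|_{L^\infty L^2} + \|\partial \mathcal{Q}(v,w)\|_{L^2 L^2} &\leqs C \|v \otimes w\|_{L^2 L^2} \leqs C \tau^{1/2 - 1/q} \|v\|_{L^q L^\infty} \|w\|_{L^\infty L^2}~.
\end{align*}
For small $\tau$, the contraction principle solves $\varphi = \varphi_0 + \mathcal{Q}(\varphi,\varphi)$ in $X_\tau$, and the solution is in $\YY(\tau)$. Conversely, any solution in the sense of Definition \ref{defcp} fulfills this integral equation. Uniqueness follows from Lemma \ref{gron}, applied to the sup norm of the difference of two solutions.

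Suppose $T_* < +\infty$ and $\|\varphi\|_\infty \in L^q(0,T_*)$. By the energy identity, $\varphi \in L^\infty((0,T_*), \HM{0})$. Let $\tilde\varphi$ be the extension of $\varphi$ by zero. The above estimates show that $\varphi_0 + \mathcal{Q}(\tilde\varphi, \tilde\varphi) \in X_{T_* + 1}$. Using this as the free term, the contraction argument starting at $T_*$ extends $\varphi$, a contradiction.
\parn
(ii) Choose $a \in (0,1/2)$ with $2a > d/2 - n$. For $t$ in a bounded interval,
\[
\|e^{t\Delta} f\|_\infty \leqs C t^{-a} \|f\|_n~, \qquad \|e^{t\Delta} f\|_\infty \leqs C t^{-a-1/2} \|f\|_{n-1}~.
\]
By Young's inequality, $\Ss \in L^q_{loc}$ for $2 < q < 1/a$.
\parn
(iii) Let $[0,T_n)$ be the domain of the maximal $\HM{n}$ valued solution of \cite{MP}. This solution is in $\YY(T_n)$, so it agrees with $\varphi$ and $T_n \leqs T_*$. Suppose $T_n < T_*$. The product estimate $\|\varphi \otimes \varphi\|_{H^n} \leqs C \|\varphi\|_\infty \|\varphi\|_n$ and H\"older's inequality give, for $t < T_n$,
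\[
\|\varphi(t)\|_n \leqs C + C \int_0^t \frac{ds}{\sqrt{t-s}} \|\varphi\|_\infty \|\varphi\|_n \leqs C + C \Big( \int_0^t ds\, \|\varphi\|_\infty^q \|\varphi\|_n^q \Big)^{1/q}~.
\]
By Gronwall's lemma, $\|\varphi\|_n$ is bounded on $[0,T_n)$. The local existence time in $\HM{n}$ is then bounded below when restarting near $T_n$, contradicting maximality. \fine

\section{Appendix. Proof of Lemma \ref{kernel}.}
\label{appker}
Put $y = \sqrt{2\theta}\, z$. Under the measure $G_\theta(y)\, dy$, $z$ is a standard Gaussian vector; we write $\mathbb{E}$ for the expectation. One has
\[
\partial_i \partial_j \partial_k G_\theta = -(2\theta)^{-3/2} (z_i z_j z_k - \delta_{ij} z_k - \delta_{ik} z_j - \delta_{jk} z_i)\, G_\theta~.
\]
It follows that
\[
v_j v_k \partial_k \Psi^\theta_j = (2\theta)^{-3/2} G_\theta\; \omega \cdot Y~, \qquad Y := \big( |v|^2 - (v \cdot z)^2 \big) z + (|z|^2 - d)(v \cdot z)\, v~.
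\]
Write $v = |v| (\hat z \cos\phi + \hat n \sin\phi)$, where $\hat z := z/|z|$ and $\hat n$ is a unit vector orthogonal to $z$. Then
\[
Y = |v|^2 |z| \big[ (1 - d \cos^2\phi)\, \hat z + (|z|^2 - d) \cos\phi \sin\phi\; \hat n \big]~,
\]
so that
\[
|Y| \leqs |v|^2 |z| \sqrt{\Pi}~, \qquad \Pi := (d-1)^2 + \frac{(|z|^2 - d)^2}{4}~.
\]
We have $\mathbb{E}\, \Pi = (d-1)^2 + d/2$, $\mathbb{E} |z|^2 = d$ and $\mathbb{E} |z|^6 = d(d+2)(d+4) \leqs d(d+3)^2$. By Minkowski's inequality in $L^4$, with weight $|z|^2$,
\[
\Big( \mathbb{E} \big[ |z|^2 (h + g\sqrt{2\theta}\, |z|)^4 \big] \Big)^{1/4} \leqs d^{1/4} \big( h + g \sqrt{2(d+3)\theta} \big)~.
\]
The Cauchy-Schwarz inequality now gives
\[
\mathbb{E} |Y| \leqs \sqrt{d\, \mathbb{E}\, \Pi}\; \big( h + g \sqrt{2(d+3)\theta} \big)^2~.
\]
This is \eqref{eqker}, since $d\, \mathbb{E}\, \Pi = \kappa_d^2$. Finally, the right hand side of \eqref{eqker} equals $\kappa_d \big( h (2\theta)^{-3/4} + g \sqrt{d+3}\, (2\theta)^{-1/4} \big)^2$, which is nonincreasing in $\theta$. \fine

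\end{document}
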